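\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\newtheorem{Main}{Theorem}
\newenvironment{pf}{\noindent\textbf{Proof:} }{\hfill$\square$\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\ko}{\mathcal O}
\newcommand{\kr}{\mathcal R}
\newcommand{\ku}{\mathcal U}
\newcommand{\kl}{\mathcal L}
\newcommand{\kn}{\mathcal N}
\newcommand{\kh}{\mathcal H}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fil}{Fil}

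\begin{document}

\title{Equinormalizable Deformations and the First Betti Number of the Milnor Fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greuel proved that a flat one--parameter family of isolated non--normal singularities is equinormalizable if and only if $\delta$ is constant and the nearby fibres have no isolated points. We determine how much of this condition is topological. In every such family the jump of $\delta$ is the sum of two terms. The first lies between $b_1/2$ and $b_1$, where $b_1$ is the first Betti number of the normalized Milnor fibre. The second is non--negative and at most the jump of a Du Bois invariant of the normalized fibres, and this bound is attained for every normal surface singularity. If the special fibre has Du Bois normalization, the constancy of $\delta$ can therefore be replaced by the vanishing of $b_1$. In this form we prove the criterion without flatness, for non--normal loci of any dimension, and over smooth bases of any dimension. In particular, topologically trivial families with Du Bois normalization are equinormalizable.
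\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The aim of this article is to find the topological content of the $\delta$--constant criterion for simultaneous normalization, and to use it to extend the criterion to families for which $\delta$ is not defined.

For one--parameter families of curves the criterion is due to Teissier \cite{Te80} and to Br\"ucker and Greuel \cite{BrG90}. Greuel \cite{Gr17} defined $\delta$ for an isolated non--normal singularity (INNS) of any dimension. He showed that a deformation $f:(X,x)\to(\C,0)$ of an INNS of positive dimension is equinormalizable if and only if $\delta(X_t)$ is constant and the nearby fibres have no isolated points. Greuel and Pfister \cite{GP21} gave an algebraic version, and projective families are treated by means of Hilbert polynomials in \cite{CL06} and \cite{Ko11}.

For curves, the jump of $\delta$ is determined by the topology of the normalized Milnor fibre. In higher dimension this is false, by an example of Wahl reported in \cite{CL06}, and the topological results of \cite{Gr17} stop at the number of connected components. Chiang--Hsieh and Lipman ask in \cite{CL06} which equisingularity conditions imply equinormalizability, and they leave the case of Whitney equisingularity in higher dimension open.

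We show that one analytic invariant accounts for the whole difference. For a normal space $V$ with resolution $\pi$, let $\ku_V\subset R^1\pi_*\ko$ be the sheaf of classes which vanish on all (weakly normalized) fibres of $\pi$. Let $u(V)$ be the dimension of the space of its sections with finite support. The sheaf $\ku_V$ is zero if $V$ is Du Bois, for example if $V$ has rational singularities or is a log canonical variety. For a surface, $u$ is the geometric genus minus the arithmetic genus of the reduced exceptional divisor of a good resolution.

Throughout, $Y$ is the normalization of the special fibre $X_0$. The first result holds for all families covered by Greuel's theorem.

\begin{Main}[cf. Theorem \ref{jump}, Corollary \ref{crit}]\label{A}
Let $f:(X,x)\to(\C,0)$ be flat with $(X_0,x)$ an INNS of dimension $\ge1$. Let $F$ be the normalization of the Milnor fibre $X_t$, with its isolated points removed.
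\begin{enumerate}
\item[(1)] With the integer $\beta$ of Definition \ref{beta}, which satisfies $\frac12b_1(F)\le\beta\le b_1(F)$, we have
\[
\beta\ \le\ \delta(X_0)-\delta(X_t)\ \le\ \beta+u(Y)-u(F).
\]
\item[(2)] Assume $u(Y)=u(F)$, which holds if $Y$ is Du Bois. Then $f$ is equinormalizable if and only if $b_1(F)=0$ and $X_t$ has no isolated points.
\end{enumerate}
\end{Main}

The lower bound sharpens the semicontinuity of $\delta$. The condition in (2) still makes sense when $f$ is not flat or the non--normal locus is not isolated. This leads to the second result.

\begin{Main}[cf. Theorems \ref{general} and \ref{base}, Corollary \ref{trivial}]\label{B}
Let $X$ be of pure dimension $n+k$, and let $f:(X,x)\to(\C^k,0)$ have a generically reduced special fibre of dimension $n$. Assume that $Y$ is Du Bois, or only that $\ku_Y=0$.
\begin{enumerate}
\item[(1)] $f$ is equinormalizable if and only if, for every line $\ell\subset\C^k$, all local Milnor fibres of the normalization of $f^{-1}(\ell)$ over $\ell$ have first Betti number $0$.
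\item[(2)] If $f$ is topologically trivial, for instance Whitney equisingular, then $f$ is equinormalizable.
\end{enumerate}
\end{Main}

For $k=1$, Theorem \ref{general} gives a necessary and sufficient condition with no assumption on $X$, $f$ or $Y$. One would like to drop the hypothesis on $Y$ from the topological criterion itself. This is not possible, and in dimension two the error term in Theorem \ref{A} is optimal for each individual $Y$.

\begin{Main}[cf. Theorem \ref{surf}]\label{C}
Let $Y$ be a normal surface singularity, and consider all deformations of all INNS with normalization $Y$. The maximum of $\delta(X_0)-\delta(X_t)$ is $p_g(Y)$, and the maximum of $\delta(X_0)-\delta(X_t)-\beta$ is $u(Y)$. Hence $\delta$ is always constant iff $Y$ is rational, and its jump is always $\beta$ iff $Y$ is Du Bois.
\end{Main}

The closest earlier results are the following. Greuel and Steenbrink \cite{GS83} proved $b_1(F)=0$ for smoothings of normal isolated singularities. Theorem \ref{A} extends this and supplies a converse, and the idea of comparing $H^1(\Q)$ with $H^1(\ko)$ on a resolution is theirs. Non--normal smoothings with $b_1\neq0$ are constructed in \cite{PP15}. Our use of duality follows Elkik \cite{El78}, and for surfaces the bound by $p_g$ is a form of her semicontinuity theorem. Koll\'ar \cite{Ko95}, \cite{Ko13} gave conditions under which a special fibre with rational or log canonical normalization is itself normal. His study of local Picard groups \cite{Ko16} suggests the splitting of $R^1\pi_*\ko$ into a topological and a unipotent part which we use. That the Du Bois property passes from a Cartier divisor to the ambient space is due to Kov\'acs and Schwede \cite{KS16}. The examples for Theorem \ref{C} come from a theorem of Bogomolov and de Oliveira \cite{BO97}.

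Section 1 recalls the $\delta$--constant criterion. Section 2 introduces the invariants and contains the Hodge--theoretic step. Section 3 relates them to the Milnor fibre. The three theorems are proved in Sections 4, 5 and 6, and Section 7 lists what remains open. Standard results, quoted as (A1)--(A7), are stated in the Appendix.

\section{The $\delta$--constant criterion}

In this section we fix the notation and state the known results from which we start.

Let $f:(X,x)\to(S,0)$ be a morphism of complex germs. We write $\nu:\ol X\to X$ for the normalization of the reduction of $X$, and $\bar f=f\circ\nu$. The fibres of $f$ and $\bar f$ are $X_t$ and $\ol X_t$. The morphism $f$ is \textbf{equinormalizable} if, for some representative, $\bar f$ is flat with normal fibres and all maps $\ol X_t\to X_t$ are bimeromorphic.

A germ $(V,p)$ is an \textbf{INNS} if $V\smallsetminus\{p\}$ is normal near $p$. If $V'$ is the reduction of $V$ with the isolated points removed, then
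\[
\delta(V,p)=\dim_\C\big(\nu_*\ko_{\ol{V'}}/\ko_{V'}\big)_p-\dim_\C H^0_{p}(\ko_V).
\]
For a pointwise invariant such as $\delta$, the symbol $\delta(V)$ denotes the sum over all points of $V$. Finally, $\ol X^{>1}$ is the union of the components of $\ol X$ of dimension $\ge2$.

\begin{Theorem}[Greuel]\label{greuel}
Let $f:(X,x)\to(\C,0)$ be flat with $(X_0,x)$ an INNS of dimension $\ge1$, and let $t\ne0$.
\begin{enumerate}
\item[(1)] $\ol X^{>1}_0$ is reduced, normal outside $\nu^{-1}(x)$, and has the same normalization as $X_0$. The fibre $\ol X^{>1}_t$ is the normalization of $X_t$ with the isolated points removed.
\item[(2)] $\delta(X_0)-\delta(X_t)=\delta(\ol X^{>1}_0)$.
\item[(3)] $f$ is equinormalizable iff $\delta(X_0)=\delta(X_t)$ and $X_t$ has no isolated points.
\end{enumerate}
\end{Theorem}

See \cite[Propositions 7.7 and 7.9, Theorems 7.14 and 7.17]{Gr17}. For curves we also use \cite[1.2.1 and 4.2.2]{BuG80}.

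\begin{Theorem}[Buchweitz, Greuel]\label{curves}
If $F$ is the Milnor fibre of a smoothing of a reduced curve singularity with $r$ branches, then $b_1(F)=2\delta-r+1$. Moreover $\delta\ge r-1$, and $b_1(F)=0$ only if the curve is smooth.
\end{Theorem}

\section{Two invariants of a normal singularity}

In this section we define the invariants $q$ and $u$. We then show that certain analytic classes on a resolution are spanned, on a fibre, by topological classes.

Let $V$ be a normal space and $\pi:\wt V\to V$ a projective resolution (we always work locally on $V$). The sheaves
\[
\kr_V=R^1\pi_*\ko_{\wt V},\qquad \kl_V=R^1\pi_*\Q
\]
do not depend on $\pi$. The reduced fibre $E_p=\pi^{-1}(p)$ is a connected projective variety, and $\kl_{V,p}=H^1(E_p,\Q)$. Let $\wh E_p$ be its weak normalization and put $G(E_p)=H^1(\wh E_p,\ko)$. By (A3), $G(E_p)$ is the quotient $H^1(E_p,\C)/\Fil^1$ by the Hodge filtration, so it is also independent of $\pi$. Restriction gives a map
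\[
\rho_p:\kr_{V,p}\to G(E_p),\qquad \rho_p(g\alpha)=g(p)\rho_p(\alpha)\quad\text{for }g\in\ko_{V,p}.
\]
We also write $\rho_p$ for its composite with $\kl_{V,p}\otimes\C\to\kr_{V,p}$. By (A3),
\begin{equation}\label{real}
\rho_p\text{ is surjective on }\kl_{V,p}\otimes\C\text{ and injective on }\kl_{V,p}\otimes\R .
\end{equation}
A morphism $V'\to V$ of normal spaces which maps no component into $\Sing V$ lifts to suitable resolutions. It induces pull--backs on $\kr$, $\kl$ and $G$, compatible with $\rho$ and with composition.

\begin{Definition}\rm
Let $\ku_V\subset\kr_V$ be the $\ko_V$--submodule of sections $\alpha$ with $\rho_p(\alpha)=0$ at every point $p$ of their domain. We set
\[
q(V,p)=\dim_\C H^0_p(\kr_V),\qquad u(V,p)=\dim_\C H^0_p(\ku_V).
\]
\end{Definition}

Thus $u(V,p)$ is the dimension of the kernel of $\rho_p$ on $H^0_p(\kr_V)$.

\begin{Remark}\label{isolated}\rm
Let $p$ be an isolated singularity and $E=E_p$ a simple normal crossing divisor. Then $q=h^1(\ko_{\wt V})$ and $u=h^1(\ko_{\wt V}(-E))$, which is the Du Bois invariant $b^{0,1}$ of Steenbrink \cite{St97}. For a surface $q=p_g$, and $u=0$ iff the singularity is Du Bois.
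\end{Remark}

The next lemma lets us specialize along arcs. Its construction is that of the reduced fibre theorem, cf. \cite{AK10}.

\begin{Lemma}\label{arc}
Let $\gamma:\D\to V$ be a holomorphic map from a disc. After replacing $\gamma(s)$ by some $\gamma(s^m)$ and shrinking $\D$, there are a flat projective morphism $h:W\to\D$ and a morphism $W\to\wt V$ over $\gamma$ such that:
\begin{enumerate}
\item[(1)] $W_s=\wh E_{\gamma(s)}$ for $s\ne0$, and $W_0$ is reduced and connected;
\item[(2)] a class in $H^1(W,\ko_W)$ which vanishes on $W_s$ for all $s\neq0$ is zero;
\item[(3)] every lift of $\gamma$ to $\wt V$ comes from a section of $h$.
\end{enumerate}
\end{Lemma}

\begin{pf}
Let $W'$ be the weak normalization of the union of those components of $\wt V\times_V\D$ which dominate $\D$. It is flat over $\D$, and by (A2) its fibre over a small $s\ne0$ is $\wh E_{\gamma(s)}$. Let $m$ be a common multiple of the multiplicities of the special fibre of the normalization of $W'$, and make the base change $s\mapsto s^m$. Afterwards the normalization $\ol W$ of $W'$ has a generically reduced, hence reduced, special fibre.

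Define $W$ by the coherent subalgebra $\ko_W\subset\ko_{\ol W}$ of functions $g$ with $s^jg\in\ko_{W'}$ for some $j$. Then $W=W'$ over $s\ne0$, and $\ko_W/s$ embeds in $\ko_{\ol W}/s$. So $W_0$ is reduced. It is connected because $h$ is flat and proper with connected general fibres. This proves (1). Assertion (3) holds since $W$ is finite over $\wt V\times_V\D$.

By (1) the map $(h_*\ko_W)_0\to H^0(W_0,\ko)=\C$ is onto. Hence $s$ is injective on $R^1h_*\ko_W$, and this sheaf is free after shrinking $\D$. By flatness its fibre at any point $s$ embeds in $H^1(W_s,\ko)$. This gives (2).
\end{pf}

Recall that the Du Bois complex is $\underline\Omega^0_V=R\varepsilon_*\ko_{V_\bullet}$ for a smooth proper hypercovering $\varepsilon:V_\bullet\to V$, and that $V$ is \textbf{Du Bois} if $\ko_V\to\underline\Omega^0_V$ is a quasi--isomorphism \cite{DB81}. Log canonical varieties are Du Bois \cite{KK10}.

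\begin{Proposition}\label{DB}
If $\kh^1(\underline\Omega^0_V)_p=0$, in particular if $V$ is Du Bois, then $\ku_{V,p}=0$.
\end{Proposition}

\begin{pf}
Take a hypercovering which begins with $\wt V$, and let $d_0,d_1:V_1\to\wt V$ be the first face maps. Represent $\alpha\in\ku_{V,p}$ by an $\ko$--torsor $P$ on $\wt V$, with $V$ small and Stein. On each $\wh E_z$, $z\in V$, the torsor has a section, unique up to a constant. For $a,b\in E_z$ this gives a canonical isomorphism $\varphi(a,b):P_a\to P_b$, and these isomorphisms satisfy the cocycle condition.

We claim that $\varphi$ defines a holomorphic isomorphism $d_0^*P\to d_1^*P$. By Hartogs' theorem on separate analyticity, it suffices to check this along arcs in the manifold $V_1$. An arc gives two lifts $a(s),b(s)$ of an arc $\gamma$ in $V$. Apply Lemma \ref{arc} to $\gamma$. The lifts become sections of $W$, and by (2) the pull--back of $P$ to $W$ has a holomorphic section $\tau$. Every $W_s$, including $W_0$, is connected. So on $\wh W_s$ the section $\tau$ differs by a constant from the pull--back of a section over $\wh E_{\gamma(s)}$. Hence $\varphi(a(s),b(s))$ sends $\tau(a(s))$ to $\tau(b(s))$ for all $s$. Thus $\varphi$ is holomorphic along the arc after the base change, and therefore before it.

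So $(P,\varphi)$ is a torsor on $V_\bullet$, and $\alpha$ lies in the image of $H^1(V_\bullet,\ko)\to H^1(\wt V,\ko)$. Its germ at $p$ comes from $\kh^1(\underline\Omega^0_V)_p=0$.
\end{pf}

Now let $f$ be a non--zero holomorphic function on $(V,p)$ with $f(p)=0$. We consider
\begin{align*}
\Lambda_p&=\{c\in\kl_{V,p}\mid c\text{ is supported in }f^{-1}(0)\},\\
M_p&=\{\alpha\in\kr_{V,p}\mid f^j\alpha=0\text{ for some }j\},\\
M'_p&=\{\alpha\in\kr_{V,p}\mid \rho_z(\alpha)=0\text{ for all $z$ near $p$ with }f(z)\ne0\}.
\end{align*}
By the Nullstellensatz $\Lambda_p$ maps to $M_p$, and clearly $M_p\subset M'_p$.

\begin{Proposition}\label{key}
$\rho_p(\Lambda_p\otimes\C)=\rho_p(M_p)=\rho_p(M'_p)$.
\end{Proposition}

\begin{pf}
We must show that $\rho_p(M'_p)\subset\rho_p(\Lambda_p\otimes\C)$. Choose a complex analytic Whitney stratification with connected strata, such that $f^{-1}(0)$ is a union of strata and $\kl_V$ is locally constant on each stratum. Shrink $V$ so that $H^1(\wt V,\Q)=H^1(E_p,\Q)$ and every stratum has $p$ in its closure.

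For each of the finitely many strata outside $f^{-1}(0)$, choose an arc $\gamma_i$ with $\gamma_i(0)=p$ and $\gamma_i(s)$ in that stratum for $s\neq0$. Let $W^i$ be given by Lemma \ref{arc}, with the disc so small that $H^1(W^i,\Q)=H^1(W^i_0,\Q)$. The special fibres are projective varieties mapping to $E_p$. Put
\[
\Lambda'=\ker\Big(H^1(E_p,\Q)\to\bigoplus_i H^1(W^i_0,\Q)\Big).
\]
A class in $\Lambda'$ vanishes on $W^i$, hence on $E_{\gamma_i(s)}$. As a section of $\kl_V$ it therefore vanishes on the whole $i$--th stratum. This shows $\Lambda'\subset\Lambda_p$.

Let $\alpha\in M'_p$. By Lemma \ref{arc} (2), its pull--back to $W^i$ is zero near $W^i_0$. So $\rho_p(\alpha)$ lies in the kernel of $G(E_p)\to\bigoplus_i G(W^i_0)$. Morphisms of mixed Hodge structures are strict for the Hodge filtration, so this kernel is $\rho_p(\Lambda'\otimes\C)$.
\end{pf}

\section{Hypersurfaces in normal spaces}

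In this section $(X,x)$ is a normal germ of dimension $n+1\ge2$, and $f:(X,x)\to(\C,0)$ has a reduced special fibre $X_0$ with normalization $Y$. We write $F_p$ for the Milnor fibre of $f$ at $p\in X_0$. We put $A=\Sing X_0$ and say that $X_0$ satisfies $R_1$ if $\dim A\le n-2$. Let $\pi:Z\to X$ be a projective resolution which is an isomorphism over the smooth locus, and hence near $X_0\smallsetminus A$. Let $Z_0$ be the fibre of $f\circ\pi$, with its possibly non--reduced structure.

\begin{Proposition}\label{five}
Assume that $X_0$ satisfies $R_1$.
\begin{enumerate}
\item[(1)] $Y$ has a single point $y$ over $x$, and there is an exact sequence
\[
0\to\ko_{X_0,x}\to\ko_{Y,y}\to\kr_{X,x}\xrightarrow{\ f\ }\kr_{X,x}\to\kr_{Y,y}.
\]
\item[(2)] The pull--back $\kl_{X,x}\to\kl_{Y,y}$ is injective.
\end{enumerate}
\end{Proposition}

\begin{pf}
(1) Choose a resolution $\wt Y\to Y$ which is an isomorphism over $X_0\smallsetminus A$ and maps to $Z_0$. Let $C_X$, $C_0$, $C_Y$ be the stalks at $x$ of the derived direct images of $\ko_Z$, $\ko_{Z_0}$, $\ko_{\wt Y}$. There is an exact triangle $C_X\xrightarrow{f}C_X\to C_0$ and a morphism $C_0\to C_Y$. The cone $C$ of the latter has cohomology supported in $A$. If $A$ is empty, $C=0$.

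Otherwise let $I\subset\ko_{X,x}$ be the ideal of $A$. It has height $\ge3$ on $X$ and $\ge2$ on $Y$. By (A4), $H^i_I(C_X)=0$ for $i\le2$ and $H^i_I(C_Y)=0$ for $i\le1$. The triangle gives $H^i_I(C_0)=0$ for $i\le1$. Therefore $H^i(C)=H^i_I(C)=0$ for $i\le0$.

Thus $H^0(C_0)\to H^0(C_Y)$ is bijective and $H^1(C_0)\to H^1(C_Y)$ is injective. The ring $H^0(C_0)$ has no non--trivial idempotents, as $E_x$ is connected. So $Y$ has only one point over $x$. The required sequence is now the cohomology sequence of the triangle.

(2) If $c$ is in the kernel, its image in $\kr_{X,x}$ is divisible by $f$, by (1). Then $\rho_x(c)=0$, and $c=0$ by \eqref{real}.
\end{pf}

\begin{Proposition}\label{milnor}
If $X_0$ satisfies $R_1$, then $\Lambda_x\cong H^1(F_x,\Q)$.
\end{Proposition}

\begin{pf}
We use a good representative and rational coefficients, and write $F=F_x$.

\emph{The monodromy on $H^1(F)$ is trivial.} Let $P$ be the intersection complex of $X$, shifted so as to be $\Q$ on the smooth locus. It has no cohomology in negative degrees, and $\kh^0P=\Q_X$ because $X$ is locally irreducible. So $H^1(F)$ embeds in $H^1(F,P)=H^1(X_0,\psi_fP)$. By (A5) the complex $\psi_fP[n]$ is perverse. Since $\dim A\le n-2$, the cosupport condition gives $H^1_A(X_0,\psi_fP)=0$. Hence $H^1(F)$ embeds equivariantly in $H^1(X_0\smallsetminus A,\psi_fP)$. Along $X_0\smallsetminus A$ the map $f$ is a submersion of manifolds, so there $\psi_fP=\Q$ with trivial monodromy.

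\emph{Comparison with $\Lambda_x$.} Put $X^*=X\smallsetminus X_0$ and $Z^*=Z\smallsetminus Z_0$, and let $\eta\in H^1(X^*)$ be the class of $df/2\pi if$. Since $X^*$ is connected and the monodromy is trivial, the Wang sequence gives
\[
H^1(F)=H^1(X^*)/\Q\eta .
\]
By the Leray sequence, $H^1(X^*)$ is the subspace of $H^1(Z^*)$ of classes vanishing on the fibres of $\pi$. We also have the residue sequence
\[
0\to H^1(Z)\to H^1(Z^*)\to\bigoplus_{D}\Q\cdot D\to H^2(Z),
\]
where $D$ runs through the irreducible components of $Z_0$. Therefore $\Lambda_x=H^1(Z)\cap H^1(X^*)$.

By Proposition \ref{five}, $X_0$ is irreducible. Its strict transform $D_0$ is the only component of $Z_0$ which is not exceptional, and $\eta$ has residue $1$ along $D_0$. Suppose $c\in H^1(X^*)$ has residue $0$ along $D_0$. Its residue divisor is then exceptional and has class zero in $H^2(Z)$. By (A7) this divisor is zero, so $c\in H^1(Z)$. Thus $H^1(X^*)=\Lambda_x\oplus\Q\eta$.
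\end{pf}

For smoothings of isolated singularities, the vanishing in the next statement is the theorem of Greuel and Steenbrink \cite{GS83}.

\begin{Corollary}\label{GS}
If $(X_0,x)$ is normal, then $f$ is injective on $\kr_{X,x}$ and $H^1(F_x,\Q)=0$.
\end{Corollary}

\begin{pf}
Proposition \ref{five} gives $M_x=0$. So $\rho_x(\Lambda_x)=0$, and $\Lambda_x=0$ by \eqref{real}. Now apply Proposition \ref{milnor}.
\end{pf}

\begin{Lemma}\label{R1}
If $H^1(F_p,\Q)=0$ for all $p\in X_0$ near $x$, then $X_0$ satisfies $R_1$.
\end{Lemma}

\begin{pf}
Suppose that $A$ has a component $B$ of dimension $n-1$. Embed $X$ in some $\C^N$ and choose a Whitney stratification in which $X_0$ and $B$ are unions of strata. Choose a linear map $\lambda:\C^N\to\C^{n-1}$ which is a local isomorphism on $B$ at its general points. By (A2) there is such a point $p$, lying in an open stratum of $B$, for which the slice $X'=X\cap\lambda^{-1}(\lambda(p))$ is a normal surface and $X'_0$ is a reduced curve.

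The curve $X'_0$ is singular at $p$, because it is cut out by $n-1$ equations in the singular $n$--dimensional germ $(X_0,p)$. The function $f|_{X'}$ is a smoothing of it, and by (A5) its Milnor fibre has the same cohomology as $F_p$. This contradicts Theorem \ref{curves}.
\end{pf}

\section{The jump of the $\delta$--invariant}

In this section $f:(X,x)\to(\C,0)$ is flat, $(X_0,x)$ is an INNS of dimension $\ge1$ with normalization $Y$, and $F=\ol X^{>1}_t$ with $t\neq0$. The multigerm $\ol X^{>1}$ is a disjoint union of normal germs $(X^i,x_i)$ with reduced special fibres $X^i_0$, and $F$ is the disjoint union of their Milnor fibres $F^i$.

If $\dim X^i\ge3$, then $X^i_0$ satisfies $R_1$. So Proposition \ref{milnor} identifies $H^1(F^i,\Q)$ with $\Lambda_{x_i}$.

\begin{Definition}\label{beta}\rm
We set $\beta=\sum_i\beta_i$, where
\[
\beta_i=\begin{cases}
\dim_\C\rho_{x_i}(\Lambda_{x_i}\otimes\C)&\text{if }\dim X^i\ge3,\\[2pt]
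\frac12\big(b_1(F^i)+r_i-1\big)&\text{if $X^i_0$ is a curve with $r_i$ branches.}
\end{cases}
\]
\end{Definition}

By \eqref{real} in the first case and Theorem \ref{curves} in the second,
\begin{equation}\label{b1}
\tfrac12\,b_1(F)\le\beta\le b_1(F).
\end{equation}

\begin{Theorem}\label{jump}
\begin{enumerate}
\item[(1)] $\beta\le\delta(X_0)-\delta(X_t)\le\beta+u(Y)-u(F)$.
\item[(2)] If all components of $X_0$ have dimension $\ge2$, then also $\delta(X_0)-\delta(X_t)\le q(Y)-q(F)$.
\end{enumerate}
\end{Theorem}

\begin{pf}
By Theorem \ref{greuel} all terms are sums over the germs $X^i$. So we may assume that $X$ is normal and $X_0$ reduced, and we have to estimate $\delta=\delta(X_0,x)$. If $X_0$ is a curve, then $Y$ and $F$ are smooth and $\delta=\beta$ by Theorem \ref{curves}. Let $\dim X_0\ge2$, and write $\kr=\kr_X$ and $M=M_x$.

\medskip
\emph{Step 1: the lower bound.} By Corollary \ref{GS}, $f$ is injective on $\kr$ at the points of $X_0\smallsetminus\{x\}$. Hence $M$ has finite length, and Proposition \ref{five} gives
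\[
\delta=\dim\ker(f|_M)=\dim M/fM .
\]
The map $\rho_x$ kills $fM$, and $\dim\rho_x(M)=\beta$ by Proposition \ref{key}. So $\delta\ge\beta$.

\medskip
\emph{Step 2: saturated submodules.} Let $\kn\subset\kr$ be the coherent subsheaf of sections whose support has dimension $\le1$. Let $\Gamma$ be its support together with $x$. Since $f$ is injective on $\kr$ along $X_0\smallsetminus\{x\}$, we may assume that $\Gamma\cap X_0=\{x\}$ and that $\Gamma$ is finite over the base. Put
\[
N_q=\kn_x,\qquad N_u=\kn_x\cap M'_x .
\]
Let $N$ be either of these modules. It is finite over $\C\{t\}$, with torsion submodule $M$. It is also saturated in $\kr_x$: if $f\alpha\in N$, then $\alpha\in N$. Indeed, $\alpha$ and $f\alpha$ have the same support away from $x$, and $M'_x$ is obviously saturated. So Proposition \ref{five} gives an embedding
\begin{equation}\label{emb}
N/fN\hookrightarrow H^0_y(\kr_Y),\qquad\text{where }\ \dim N/fN=\delta+\operatorname{rank}N .
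\end{equation}

\medskip
\emph{Step 3: the ranks of $N_q$ and $N_u$ are $q(F)$ and $u(F)$.} For small $t\ne0$ the fibre $Z_t$ is a resolution of $F$. By (A6), $f-t$ is injective on $R^2\pi_*\ko_Z$ and on $\kr/\kn$. Hence $\kr_F=\kr/(f-t)$, and we have an exact sequence
\[
0\to\kn/(f-t)\to\kr_F\to(\kr/\kn)/(f-t)\to0 .
\]
By (A6) again, the last sheaf has positive depth at all points. Therefore the fibre of $f_*\kn$ at $t$ is $\bigoplus_{p\in F}H^0_p(\kr_F)$, and $N_q$ has rank $q(F)$.

Let $W$ be the weak normalization of $\pi^{-1}(\Gamma)$, and let $h$ be its proper map to the base. For small $t\neq0$, the fibre $W_t$ is the disjoint union of the $\wh E_p$ with $p\in\Gamma\cap F$, by (A2). On a small punctured disc, $R^1h_*\ko_W$ is locally free and commutes with base change. So there the restriction map $f_*\kn\to R^1h_*\ko_W$ is given on fibres by $\bigoplus_p\rho_p$. Its kernel on the fibre at $t$ has dimension $u(F)$. The module $N_u$ consists of the germs whose image is torsion, so it has rank $u(F)$.

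\medskip
\emph{Step 4: the upper bounds.} Assertion (2) is \eqref{emb} for $N=N_q$. For $N=N_u$, compose the embedding \eqref{emb} with $\rho_y$. The kernel of the composite has dimension at most $u(Y)$. The composite also factors through $\rho_x(N_u)\subset\rho_x(M'_x)$, and this space has dimension $\beta$ by Proposition \ref{key}. Hence $\delta+u(F)\le u(Y)+\beta$.
\end{pf}

\begin{Corollary}\label{crit}
We always have $u(F)\le u(Y)$. If $u(F)=u(Y)$, in particular if $Y$ is Du Bois, then $\delta(X_0)-\delta(X_t)=\beta$ and the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is equinormalizable,
\item[(ii)] $f$ is $\delta$--constant and $X_t$ has no isolated points,
\item[(iii)] $b_1(F)=0$ and $X_t$ has no isolated points.
\end{enumerate}
The implication (ii) $\Rightarrow$ (iii) holds without any assumption on $u$.
\end{Corollary}

\begin{pf}
Combine Theorem \ref{jump} (1), the inequalities \eqref{b1}, Proposition \ref{DB} and Theorem \ref{greuel} (3).
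\end{pf}

\section{Families with arbitrary singularities}

In this section we assume neither flatness nor that the non--normal points are isolated. We begin with one--parameter families. The condition $\ku_Y=0$ always refers to the stalks at the points over $x$.

\begin{Theorem}\label{general}
A morphism of complex germs $f:(X,x)\to(\C,0)$ is equinormalizable if and only if the following three conditions hold.
\begin{enumerate}
\item[(G)] $f$ is open and $X_0$ is generically reduced. For each irreducible component $X'$ of $(X,x)$, every irreducible component of $X'\cap X_0$ is an irreducible component of $X_0$.
\item[(T)] The Milnor fibre of $\bar f$ has first Betti number $0$ at every point of $\ol X_0$ near $\nu^{-1}(x)$.
\item[(U)] $f$ is injective on the stalks of $\ku_{\ol X}$ over $x$.
\end{enumerate}
If $\ku_Y=0$, then (G) and (T) imply that the stalks of $\ku_{\ol X}$ over $x$ vanish. In this case $f$ is equinormalizable iff (G) and (T) hold.
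\end{Theorem}

The last part of (G) is automatic if $X$ is pure dimensional. For a flat family of INNS of positive dimension, (G) says exactly that the Milnor fibre has no isolated points.

\medskip
\begin{pf}
An equinormalizable $f$ is open, and $\ol X_0\to X_0$ is finite and bimeromorphic with $\ol X_0$ normal. This implies (G). So we assume (G) from now on.

Let $\Sigma\subset X$ be the analytic set where $X$ is singular or $f$ is not a submersion. Suppose $X_0$ is smooth of dimension $n$ at $p$. Then $(X,p)$ has dimension $n+1$, since $f$ is open, and it has embedding dimension $\le n+1$. So $p\notin\Sigma$. By (G), the set $\nu^{-1}(\Sigma)$ therefore meets $\ol X_0$ in a nowhere dense subset. By semicontinuity of the fibre dimension, the same is true for the nearby fibres. Hence all maps $\ol X_t\to X_t$ are bimeromorphic.

Moreover $\bar f$ is flat, and $\ol X_0$ is a generically reduced hypersurface in a normal space. So $\ol X_0$ is reduced, with normalization $Y$. By (A2), $f$ is equinormalizable iff $\ol X_0$ is normal. We may thus assume that $X$ is normal and $X_0$ reduced, and also that $\dim X\geq2$, the remaining case being trivial.

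If $X_0$ is normal, then (T) and (U) follow from Corollary \ref{GS}.

Conversely, assume (T). By Lemma \ref{R1}, $X_0$ satisfies $R_1$, and by Proposition \ref{milnor}, $\Lambda_p=0$ for all $p\in X_0$ near $x$. Let $\alpha\in\kr_{X,x}$ with $f\alpha\in\ku_{X,x}$. Then $\rho_z(\alpha)=0$ for $z\notin X_0$. Proposition \ref{key}, applied at each $p\in X_0$, gives $\rho_p(\alpha)=0$ as well. Thus
\begin{equation}\label{sat}
f\alpha\in\ku_{X,x}\ \Longrightarrow\ \alpha\in\ku_{X,x}.
\end{equation}
In particular the kernel of $f$ on $\kr_{X,x}$ lies in $\ku_{X,x}$. If (U) holds, this kernel is zero, and $X_0$ is normal by Proposition \ref{five}.

Finally assume (T) and $\ku_Y=0$. Every $\alpha\in\ku_{X,x}$ maps to $\ku_{Y,y}=0$, so it is divisible by $f$ in $\kr_{X,x}$ by Proposition \ref{five}. By \eqref{sat} it is divisible by $f$ in $\ku_{X,x}$. Nakayama's lemma gives $\ku_{X,x}=0$.
\end{pf}

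The vanishing of $\ku_{\ol X}$ allows an induction on the dimension of the base. For an affine subspace $L\subset\C^k$ we write $X_L=f^{-1}(L)$.

\begin{Theorem}\label{base}
Let $X$ be of pure dimension $n+k$ and $f=(f_1,\dots,f_k):(X,x)\to(\C^k,0)$. Assume that $X_0$ is generically reduced of dimension $n$ and that $\ku_Y=0$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is equinormalizable.
\item[(ii)] For some representative of $f$ and every affine line $\ell\subset\C^k$, the map $\ol{X_\ell}\to\ell$ has Milnor fibres with first Betti number $0$ at all points.
\end{enumerate}
\end{Theorem}

\begin{pf}
The case $n=0$ is trivial. Define $\Sigma$ as in the previous proof. For a small representative, all fibres of $f$ have pure dimension $n$ and meet $\Sigma$ in dimension $<n$. So each $X_L$ is generically reduced of pure dimension $n+\dim L$, and the fibres of $\ol{X_L}\to L$ map bimeromorphically onto those of $f$. For $L'\subset L$ we get compatible maps $\ol{X_{L'}}\to\ol{X_L}$, none of which sends a component into the singular locus.

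If (i) holds, then $\ol{X_\ell}=\bar f^{-1}(\ell)$ has normal fibres, and (ii) follows from Corollary \ref{GS}.

Assume (ii). We prove (i), together with the vanishing of $\ku_{\ol X}$ over $x$, by induction on $k$. There is nothing to prove for $k=0$. Let $S'=\C^{k-1}\times\{0\}$ and $X'=X_{S'}$. By induction, $\ol{X'}\to S'$ is flat with fibres the normalizations $Y_s$ of the $X_s$, and $\ku_{\ol{X'}}$ vanishes over $x$. The function $f_k:X\to\C$ satisfies (G). Its fibre $D\subset\ol X$ is therefore reduced, with normalization $\ol{X'}$. We verify (T) for $f_k$.

\emph{$D$ satisfies $R_1$.} Otherwise $\Sing D$ has a component $B$ of dimension $n+k-2$. The fibres of $g=(f_1,\dots,f_{k-1})$ on $B$ lie over $\Sigma$, so they have dimension $\le n-1$. Hence $g|_B$ is generically a submersion. By (A2) there is a point $s\in g(B)$ such that $g^{-1}(s)\subset\ol X$ is normal and meets $B$ in dimension $n-1$. Then $g^{-1}(s)=\ol{X_\ell}$ for $\ell=\{s\}\times\C$. Its fibre $g^{-1}(s)\cap D$ is singular along $g^{-1}(s)\cap B$, because $D$ is. This contradicts (ii) and Lemma \ref{R1}.

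\emph{$\Lambda_p=0$ for $p\in D$.} Let $s=\bar f(p)$, let $\ell$ be the line through $s$ in the $k$--th coordinate direction, and let $p'\in Y_s\subset\ol{X'}$ be the point over $p$. The fibre $Y_s$ is obtained from $\ol{X'}$ by cutting successively with normal hypersurfaces. So repeated use of Proposition \ref{five} (2) shows that
\[
\kl_{\ol X,p}\to\kl_{\ol{X'},p'}\to\kl_{Y_s,p'}
\]
is injective. The map $Y_s\to\ol X$ also factors through $\ol{X_\ell}$. The pull--back of any $c\in\Lambda_p$ to $\ol{X_\ell}$ is supported in the fibre over $s$. It therefore vanishes, by (ii), Lemma \ref{R1} and Proposition \ref{milnor}. Hence $c=0$.

By Proposition \ref{milnor}, $f_k$ satisfies (T). Theorem \ref{general} now shows that $D=\ol{X'}$ and that $\ku_{\ol X}$ vanishes over $x$. Thus $f_k,f_1,\dots,f_{k-1}$ is a regular sequence on $\ko_{\ol X}$ with quotient $\ko_Y$. So $\bar f$ is flat with normal special fibre, and (i) follows from (A2).
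\end{pf}

We call $f:(X,x)\to(S,0)$ \textbf{topologically trivial} if $(X,x)$ is homeomorphic over $S$ to $(X_0\times S,(x,0))$. By the first isotopy lemma, Whitney equisingular families have this property.

\begin{Corollary}\label{trivial}
Let $f:(X,x)\to(\C^k,0)$ be topologically trivial, with $X_0$ pure dimensional and generically reduced. If $\ku_Y=0$, for example if $Y$ is Du Bois, then $f$ is equinormalizable.
\end{Corollary}

\begin{pf}
The space $X$ has pure dimension $\dim X_0+k$. For a complex space $V$ of pure dimension $d$, the sheaf $\nu_*\Q_{\ol V}$ is $U\mapsto H^{BM}_{2d}(U,\Q)$, so it depends only on the topology of $V$. Under the homeomorphism $X_\ell\approx X_0\times\ell$, this sheaf is therefore pulled back from $X_0$. Its nearby cycles over $\ell$ are then concentrated in degree $0$. By (A5) their stalks are the sums of the cohomology groups of the Milnor fibres of $\ol{X_\ell}\to\ell$. So condition (ii) of Theorem \ref{base} holds.
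\end{pf}

\section{Surface singularities and examples}

In this section we show that the bounds and hypotheses above cannot be improved in general. Non--normal fibres obtained by blowing down a deformation of a resolution go back to Riemenschneider \cite{Ri76} and Wahl \cite{Wa76}.

\begin{Theorem}\label{surf}
Let $(Y,y)$ be a normal surface singularity and $E$ the exceptional curve of its minimal resolution. There is a smoothing of a reduced INNS $X_0$ with normalization $Y$ such that
\[
\delta(X_0)-\delta(X_t)=p_g(Y),\qquad \beta=p_g(Y)-u(Y),\qquad b_1(X_t)=b_1(E).
\]
Thus both upper bounds of Theorem \ref{jump} are attained, and Theorem \ref{C} holds.
\end{Theorem}

\begin{pf}
Let $\wt Y$ be a strictly pseudoconvex neighbourhood of $E$ in the minimal resolution. By \cite{BO97}, $\wt Y$ is the special fibre of a smooth holomorphic family $Z$ over a disc whose other fibres contain no compact curves. After shrinking, $Z$ is $1$--convex over the disc \cite{Ri76} and has a Remmert reduction $\pi:Z\to X$ \cite{KnS71}. This map contracts $E$ to a point $x$ and is an isomorphism elsewhere. So $X$ is normal, the induced function $f$ is flat, and $X_t$ and $X_0\smallsetminus\{x\}$ are smooth. The fibre $X_0$ is reduced with normalization $Y$.

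The module $\kr_{X,x}=(R^1\pi_*\ko_Z)_x$ has finite length. As the fibres of $\pi$ have dimension $\le1$, we have $R^2\pi_*\ko_Z=0$, and so $\kr_{X,x}/f=\kr_{Y,y}$. Proposition \ref{five} gives $\delta(X_0)=p_g(Y)$.

Choose a projective resolution of $X$ dominating $Z$. Since $Z$ is smooth, $E_x\to E$ induces an isomorphism on $H^1$, and hence on $G$. Since $x$ is an isolated singular point, $\Lambda_x=H^1(E,\Q)$. Therefore $b_1(X_t)=b_1(E)$ and $\beta=\dim G(E)$. By \eqref{real}, $\dim G(E)=p_g(Y)-u(Y)$.

Theorem \ref{C} now follows from Theorem \ref{jump} and Remark \ref{isolated}.
\end{pf}

\begin{Example}\label{ex}\rm
\begin{enumerate}
\item[(1)] Let $Y$ be a non--rational surface singularity whose link is a rational homology sphere, such as $x^2+y^3+z^7=0$. The family of Theorem \ref{surf} has $b_1(F)=0$ and is not equinormalizable. So among surface singularities with such links, the implication (iii) $\Rightarrow$ (i) of Corollary \ref{crit} holds for all families precisely when $Y$ is rational.

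\item[(2)] The following example is of the type due to Wahl. Let $C$ be a curve of genus $2$, and let $L_t$ be a family of line bundles of degree $2$ with $L_0=K_C$ and $L_t\neq K_C$ for $t\ne0$. Contracting the zero sections of the $L_t^{-1}$ gives a topologically trivial family with normal total space. The number $h^0(L_t^m)$ drops by $1$ for $m=1$ and is constant otherwise. So $\delta(X_0)-\delta(X_t)=1$, while $\beta=0$, $u(Y)=1$ and $u(F)=0$. Hence the hypothesis on $Y$ cannot be omitted in Corollary \ref{trivial}.

\item[(3)] Let $C$ be a curve of genus $g$, let $\deg L\ge2g+1$ and $n\ge2$. Let $X$ be the cone over $C\times\mathbb P^{n-1}$, embedded by $L\boxtimes\ko(1)$, and let $f$ be a general linear form. Then $\kr_{X,x}=H^1(C,\ko_C)$ is killed by $f$, and $\Lambda_x=H^1(C,\Q)$. So $\delta(X_0)-\delta(X_t)=\beta=g=\frac12b_1(F)$. On the other hand, Theorem \ref{surf} for a cusp singularity gives $\delta(X_0)-\delta(X_t)=\beta=b_1(F)=1$. Both constants in \eqref{b1} are therefore optimal.

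\item[(4)] Let $X=\{z_1z_2=z_3z_4\}$ and $f=z_1$. The fibre $X_0$ is a union of two planes meeting in a line, and $Y$ is smooth. The Milnor fibre at the origin is contractible, whereas $b_1=1$ at the other points of the line. So for non--isolated non--normal loci, (T) has to be required at all nearby points.
\end{enumerate}
\end{Example}

\section{Comments and open problems}

We have shown that the vanishing of $b_1$ is always necessary for equinormalizability. It is sufficient, given (G), when $Y$ is Du Bois in the weak sense $\ku_Y=0$, and it is not sufficient in general. We have not determined all $Y$ for which it is sufficient, and we have not treated singular bases.

\medskip
\noindent\textbf{Problem 1:} For which normal surface singularities $Y$ with $u(Y)>0$ is there a family with $b_1(F)=0$ that is not $\delta$--constant? Example \ref{ex} (1) settles the case $b_1(E)=0$. If $b_1(E)>0$, Theorem \ref{surf} shows only that the formula $\delta(X_0)-\delta(X_t)=\beta$ fails.

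\medskip
\noindent\textbf{Problem 2:} Determine the largest jump of $\delta$ for a given normalization $Y$ of dimension $\ge3$. It is at most $q(Y)$ by Theorem \ref{jump}, but the construction of Theorem \ref{surf} is special to surfaces.

\section{Appendix: Conventions and standard results}

\begin{enumerate}
\item[(A1)] A \textbf{good representative} of $f:(X,x)\to(\C,0)$ is $X\cap B_\varepsilon\cap\{|f|<\eta\}$ with $0<\eta\ll\varepsilon\ll1$. We shrink it whenever necessary. It is a fibre bundle over the punctured disc \cite{Le77}, whose fibre is the \textbf{Milnor fibre}. For finitely many given constructible complexes, the cohomology over a good representative equals the stalk cohomology at $x$.

\item[(A2)] Let $g:V\to S$ be a morphism to a manifold, with $V$ reduced (resp. normal, weakly normal). Outside a countable union of nowhere dense locally analytic subsets of $S$, the map $g$ is flat with reduced (resp. normal, weakly normal) fibres. If $g$ is proper, this holds outside a nowhere dense analytic subset. For any morphism, the set of points where it is flat with normal fibre is open. See \cite{BF93} and \cite[Section 6]{Gr17}.

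\item[(A3)] For a reduced projective variety $E$, the natural map
\[
H^1(E,\C)\to G(E):=H^1(\wh E,\ko)
\]
is onto with kernel $\Fil^1$. Indeed, $H^1(E,\C)/\Fil^1=H^1(E,\underline\Omega^0_E)$ by \cite{DB81}, and $G(E)$ embeds in this group because $\kh^0(\underline\Omega^0_E)=\ko_{\wh E}$ by \cite{Sa00}. The mixed Hodge structure on $H^1(E)$ has weights $\le1$ \cite{De74}, so $\Fil^1$ contains no non--zero real class.

\item[(A4)] Let $\pi:\wt V\to V$ be a projective resolution of a normal germ $(V,p)$, and let $I\subset R=\ko_{V,p}$ be an ideal. Then
\[
H^i_I\big((R\pi_*\ko_{\wt V})_p\big)=0\qquad\text{for }i<\operatorname{height}I .
\]
Indeed, by duality \cite{RRV71} and Grauert--Riemenschneider vanishing \cite{Ta85}, the complex is $R\mathrm{Hom}_R((\pi_*\omega_{\wt V})_p,D^\bullet)$. Here $D^\bullet$ is the dualizing complex, with $D^i$ the sum of the injective hulls of the $R/\mathfrak p$ for primes $\mathfrak p$ of height $i$. The complex $\Gamma_ID^\bullet$ vanishes in degrees below the height of $I$.

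\item[(A5)] The nearby cycles of a constructible complex $P$ satisfy $\kh^i(\psi_fP)_p=H^i(F_p,P)$, and $\psi_f[-1]$ preserves perverse sheaves. The functor $\psi_f$ commutes with proper direct images. It also commutes with restriction to a normal slice of a Whitney stratification adapted to $P$ and $f^{-1}(0)$. See \cite{Sch03}.

\item[(A6)] Let $\mathcal G$ be a coherent sheaf on $(X,x)$. Its sections with support of dimension $\le1$ form a coherent subsheaf $\kn$. On a small representative, $\mathcal G/\kn$ has depth $\ge2$ outside $x$, and $f-t$ is injective on $\mathcal G$ for all $t\ne0$. See \cite{ST71}.

\item[(A7)] An exceptional $\Q$--divisor on a projective resolution of a normal space is zero if it has degree zero on all contracted curves. This is the negativity lemma \cite[Lemma 3.39]{KM98}.
\end{enumerate}

\end{document}
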